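\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hR}{{\hat{\mathbf{R}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\leR}{\leq_{\mathtt{R}}}
\newcommand{\leL}{\leq_{\mathtt{L}}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}

\title[A short proof of a criterion for Kostant's problem]
{A short proof of the K{\aa}hrstr{\"o}m--Mazorchuk criterion
for Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K{\aa}hrstr{\"o}m and Mazorchuk showed that, for an involution
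$\w\in S_n$, the answer to Kostant's problem for the simple highest
weight $\mathfrak{sl}_n$-module $L(\w)$ can be read off from the socle
of a certain quotient of $\theta_{\w}L(\w)$. We give a short proof of
their theorem. Both implications come from one unique extension
property of ad-finite maps, which follows from the self-adjointness of
the projective functor $\theta_{\w}$. No approximation functors,
injective modules or gradings are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a complex semi-simple Lie algebra $\g$ with enveloping algebra
$U(\g)$. A linear map $\varphi:M\to N$ between $\g$-modules is called
\emph{ad-finite} if it generates a finite-dimensional module under the
adjoint action $X\cdot\varphi=X\circ\varphi-\varphi\circ X$. Write
$\cL(M,N)$ for the $U(\g)$-bimodule of all such maps. Elements of
$U(\g)$ act on any module by ad-finite maps, and Kostant's problem
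\cite{Jo2} asks about the converse:

\medskip
\noindent
\emph{Given a $\g$-module $M$, is every element of $\cL(M,M)$ the action
of some element of $U(\g)$?}
\medskip

The answer is positive for Verma modules \cite[Corollary~6.4]{Jo2} and
for quotients of dominant Verma modules \cite[6.9]{Ja}. For simple
highest weight modules it can be negative, even in type $A$ \cite{MS2}.
For the simple modules $L(w)$, $w\in S_n$, in the principal block of
category $\cO$ for $\mathfrak{sl}_n$, it depends only on the left cell
of $w$ \cite{MS1}. This reduces the problem to involutions.

To an involution $\w$ with right cell $\bR$, K{\aa}hrstr{\"o}m and
Mazorchuk attach a quotient $D^{\hR}$ of the dominant Verma module,
embedded in a quotient $P^{\hR}(\w)$ of the projective cover of
$L(\w)$. The definitions are recalled in Section~\ref{s2}. Their main
result is the following.

\begin{theorem}[{\cite[Theorem~1]{KM}}]\label{main}
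Let $\w\in S_n$ be an involution with right cell $\bR$. The map
$U(\mathfrak{sl}_n)\to\cL(L(\w),L(\w))$ is surjective if and only if the
socle of $P^{\hR}(\w)/D^{\hR}$ is a direct sum of modules $L(x)$ with
$x\in\bR$.
\end{theorem}

The proof in \cite{KM}, to which the later accounts
\cite{Ma1,Ma2,KoM} refer, compares $L(\w)$ with $D^{\hR}$ by means of a
partial approximation functor from \cite{KhM}. It takes the injectivity
of $P^{\hR}(\w)$ and the structure of $D^{\hR}$ from \cite{MS1,MS2},
shows that the approximation functor commutes with projective functors,
and then compares dimensions and chases several diagrams. The closest
later result is a description of the whole bimodule
$\cL(L(\w),L(\w))$ in \cite[Section~7]{KMM}, see also
\cite[Subsection~3.4]{KoM}.

We keep the idea of comparing $L(\w)$ with $D^{\hR}$, but compare the
ad-finite maps themselves. By adjunction, every ad-finite map
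$L(\w)\to\theta_{\w}L(\w)$ has exactly one ad-finite extension to
$D^{\hR}$. Existence of the extension gives one implication of
Theorem~\ref{main}, and uniqueness gives the other. We prove what we
need about the structure of $D^{\hR}$. Apart from the fact which makes
$D^{\hR}$ well defined, our only inputs are the four standard facts
(F1)--(F4) of Section~\ref{s2}.

Several ingredients are due to others. The module $D^{\hR}$ goes back to
Joseph \cite[Section~5]{Jo1}. Its realization inside a translated simple
module is used in \cite[Section~5]{Ka} and \cite[Section~4]{Ma2}, and
the statement of our Lemma~\ref{lemD}(ii) is known from \cite{MS2,Ka}.
That $\theta_{\w}$ does not distinguish $D^{\hR}$ from $L(\w)$ is
exploited in \cite{MS2} and \cite[Proposition~17]{MM1}, and is combined
with adjunction in \cite{MM2}. The vanishing argument in
Lemma~\ref{lemsmall} is that of \cite{KM}. Our contribution is the
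direct route from these ideas to the criterion.

Section~\ref{s2} fixes the notation and states the results we quote.
Theorem~\ref{main} is proved in Section~\ref{s3}. In Section~\ref{s4} we
recover the description of $\cL(L(\w),L(\w))$ and discuss other types.

\section{Notation and preliminaries}\label{s2}

Except in Subsection~\ref{s4.2}, we let $\g=\mathfrak{sl}_n$ and
$W=S_n$. Let $\cO_0$ be the principal block of category $\cO$. For
$x\in W$, write $L(x)$ for the simple module of highest weight
$x\cdot0$ and $P(x)$ for its projective cover. Then $\Delta=P(e)$ is the
dominant Verma module. The letter $V$ always stands for a
finite-dimensional $\g$-module, and $F_V:\cO_0\to\cO_0$ is the functor
$V\otimes{}_-$ followed by projection onto $\cO_0$. Direct summands of
the functors $F_V$ are called \emph{projective functors}.

\medskip
\noindent\textbf{(F1)} (\cite[Section~3]{BG}.)
\emph{Projective functors are exact and closed under composition. Each
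is a finite direct sum of indecomposable ones $\theta_x$, $x\in W$,
where $\theta_x\Delta\cong P(x)$. The functor $\theta_x$ is left and
right adjoint to $\theta_{x^{-1}}$.}
\medskip

Write $x\leR y$ if $\theta_y$ is a summand of $\theta_z\theta_x$ for some
$z$, and $x\leL y$ if $\theta_y$ is a summand of $\theta_x\theta_z$ for
some $z$. These are the Kazhdan--Lusztig right and left preorders, with
$e$ minimal, see \cite[Subsection~3.4]{Ma2}. By (F1), the number
\[
[\theta_zL(y):L(x)]=\dim\Hom_\g(\theta_{z^{-1}}\theta_x\Delta,L(y))
\]
is the multiplicity of $\theta_y$ in $\theta_{z^{-1}}\theta_x$. Hence
\begin{align}
x\leR y\ &\Longleftrightarrow\
[\theta_zL(y):L(x)]\neq0\text{ for some }z,\label{eqR}\\
z^{-1}\leL y\ &\Longleftrightarrow\ \theta_zL(y)\neq0.\label{eqL}
\end{align}

\medskip
\noindent\textbf{(F2)}
\emph{If $x\leL y\leR x$, then $x$ and $y$ lie in the same left cell and
in the same right cell. In $S_n$ this forces $x=y$.}
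\medskip

The first assertion combines the properties P4, P9 and P10 of
\cite[Chapters~14--15]{Lu}, where the opposite preorders are used. The
second holds because left and right cells in $S_n$ are the fibres of the
two Robinson--Schensted tableaux \cite[Section~6.5]{BB}.

\medskip
\noindent\textbf{(F3)} (\cite[6.8]{Ja}.)
\emph{There are isomorphisms, natural in $M,N\in\cO_0$,}
\[
\Hom_\g(V,\cL(M,N))\cong\Hom_\g(F_VM,N)\cong\Hom_\g(M,F_{V^*}N).
\]

Here $\cL(M,N)$ carries the adjoint action, under which it is a direct
sum of finite-dimensional simple modules. So the functors
$\Hom_\g(V,{}_-)$ detect whether such a space is zero, and whether a
$\g$-homomorphism between two such spaces is bijective.

\medskip
\noindent\textbf{(F4)} (\cite[6.9(10)]{Ja}.)
\emph{If $M$ is a quotient of $\Delta$, then $U(\g)\to\cL(M,M)$ is
surjective.}
\medskip

Fix an involution $\w\in W$ with right cell $\bR$, and put
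\[
L=L(\w),\qquad\theta=\theta_{\w},\qquad\hR=\{x\in W:x\leR\w\}.
\]
The functor $\theta$ is self-adjoint. Let $\cO_0^{\hR}$ consist of the
modules in $\cO_0$ whose composition factors are all indexed by $\hR$.
Call a module in $\cO_0$ \emph{small} if its composition factors are all
indexed by $\hR\setminus\bR$. By \eqref{eqR}, projective functors
preserve both $\cO_0^{\hR}$ and the class of small modules.

\begin{lemma}\label{lemsmall}
Let $S$ be small. Then $\cL(L,S)=0$. Also $\cL(S,N)=0$ for every
$N\in\cO_0$ without non-zero small submodules.
\end{lemma}

\begin{proof}
The modules $F_{V^*}S$ and $F_VS$ are small. So $\Hom_\g(L,F_{V^*}S)$
and $\Hom_\g(F_VS,N)$ vanish for all $V$, and (F3) applies.
\end{proof}

Finally, we recall the objects in Theorem~\ref{main}. The module
$P^{\hR}(x)$ is the largest quotient of $P(x)$ lying in $\cO_0^{\hR}$.
The module $D^{\hR}$ is the image of a non-zero homomorphism
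$P^{\hR}(e)\to P^{\hR}(\w)$. It is well defined because
\begin{equation}\label{eqdef}
\dim\Hom_\g(P^{\hR}(e),P^{\hR}(\w))=1,
\end{equation}
see \cite[Section~2]{MS2}. We use \eqref{eqdef} only in
Subsection~\ref{s3.2}, to match our notation with that of
Theorem~\ref{main}.

\section{The main results}\label{s3}

\subsection{The criterion in terms of $\theta L$}\label{s3.1}

By (F1), for $x\in W$ we have
\begin{equation}\label{eqpi}
\dim\Hom_\g(\Delta,\theta_xL)=\dim\Hom_\g(P(x^{-1}),L)=\delta_{x,\w}.
\end{equation}
Choose a non-zero homomorphism $\pi:\Delta\to\theta L$ and set
$D=\pi(\Delta)$.

\begin{theorem}\label{crit}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item The map $U(\g)\to\cL(L,L)$ is surjective.
\item The module $(\theta L)/D$ has no non-zero small submodule.
\end{enumerate}
\end{theorem}

We first show that $D$ contains $L$ with small quotient. It follows that
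an ad-finite endomorphism of $L$ extends uniquely to an ad-finite map
$D\to\theta L$. The question is then whether this extension preserves
$D$.

\begin{lemma}\label{lemtheta}
Let $M\in\cO_0^{\hR}$. Then $\theta M\neq0$ if and only if
$[M:L]\neq0$. Every simple submodule and every simple quotient of
$\theta M$ is isomorphic to $L$.
\end{lemma}

\begin{proof}
Let $y\leR\w$. By \eqref{eqL} and (F2), we have $\theta L(y)\neq0$ if
and only if $y=\w$. As $\theta$ is exact, the first claim follows. If
$L(y)$ is a submodule or a quotient of $\theta M$, then $y\leR\w$, and
$\theta L(y)\neq0$ by self-adjointness. Hence $y=\w$.
\end{proof}

In particular, the non-zero module $D\subset\theta L$ has a submodule
isomorphic to $L$. We fix one, so that $L\subset D\subset\theta L$.

\begin{lemma}\label{lemD}
\begin{enumerate}[(i)]
\item For any projective functor $F$, every non-zero homomorphism
$\Delta\to FL$ has kernel $\Ker\pi$.
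\item The module $D/L$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $FL$ into modules $\theta_xL$. By \eqref{eqpi}, each non-zero
component of a homomorphism $\Delta\to FL$ is a scalar multiple of
$\pi$. This proves (i).

Suppose that $D/L$, which lies in $\cO_0^{\hR}$, has a composition
factor $L(x)$ with $x\in\bR$. Then $\w\leR x$, so by \eqref{eqR} the
module $L$ occurs in $\theta_z(D/L)$ for some $z$. By
Lemma~\ref{lemtheta}, the module $\theta\theta_z(D/L)$ surjects onto
$L$. Adjunction gives a non-zero homomorphism
$D/L\to\theta_{z^{-1}}\theta L$. Its composite with $\Delta\tto D/L$ is
non-zero and has kernel strictly larger than $\Ker\pi$. This contradicts
(i).
\end{proof}

\begin{lemma}\label{lemext}
The restriction map $\cL(D,\theta L)\to\cL(L,\theta L)$ is bijective.
\end{lemma}

\begin{proof}
By (F3) and self-adjointness, applying $\Hom_\g(V,{}_-)$ to the
restriction map gives the map
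\[
\Hom_\g(\theta F_VD,L)\to\Hom_\g(\theta F_VL,L)
\]
induced by the inclusion $\theta F_VL\subset\theta F_VD$. The cokernel
of this inclusion is $\theta F_V(D/L)$. It is zero, since $F_V(D/L)$ is
small by Lemma~\ref{lemD}(ii) and $\theta$ kills small modules by
Lemma~\ref{lemtheta}.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$ in Theorem~\ref{crit}]
Let $\varphi\in\cL(L,L)$. By Lemma~\ref{lemext}, it extends to some
$\psi\in\cL(D,\theta L)$. As $\psi(L)\subset D$, the map $\psi$ induces
an ad-finite map $D/L\to(\theta L)/D$. Since $D/L$ is small, the induced
map is zero by (b) and Lemma~\ref{lemsmall}. Thus $\psi\in\cL(D,D)$. By
(F4), the map $\psi$ is the action of an element of $U(\g)$, and hence
so is $\varphi$.
\end{proof}

\begin{lemma}\label{lemspan}
Every submodule $N\subset\theta L$ is spanned by the subspaces
$\psi(D)$, where $\psi\in\cL(D,N)$.
\end{lemma}

\begin{proof}
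By (F1), every projective module in $\cO_0$ is a summand of some
$V\otimes\Delta$. So there is a surjective homomorphism
$f:V\otimes\Delta\tto N$. The maps $f(v\otimes{}_-):\Delta\to N$, where
$v\in V$, are ad-finite, and their images span $N$. The homomorphism
$\Delta\to V^*\otimes\theta L$ adjoint to $f$ takes values in
$F_{V^*}\theta L$, so it kills $\Ker\pi$ by Lemma~\ref{lemD}(i). This
says that all the maps $f(v\otimes{}_-)$ factor through $D$.
\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$ in Theorem~\ref{crit}]
Let $D\subset N\subset\theta L$ be a submodule with $N/D$ small. Then
$N/L$ is small as well. Take any $\psi\in\cL(D,N)$. The induced map
$L\to N/L$ is zero by Lemma~\ref{lemsmall}, so $\psi(L)\subset L$. By
(a), the map $\psi$ agrees on $L$ with the action of some $u\in U(\g)$.
By Lemma~\ref{lemext}, the two agree on all of $D$, and hence
$\psi(D)=uD\subset D$. Lemma~\ref{lemspan} now gives $N=D$.
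\end{proof}

\subsection{The criterion in its original form}\label{s3.2}

It remains to identify $P^{\hR}(\w)$ with $\theta L$. This isomorphism
is due to \cite{MS2}. We deduce it from \eqref{eqdef} in the same way as
is done there.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E=P^{\hR}(e)$. Naturally in $M\in\cO_0^{\hR}$ we have
\begin{align*}
\Hom_\g(\theta E,M)&\cong\Hom_\g(E,\theta M)\\
&\cong\Hom_\g(\Delta,\theta M)\cong\Hom_\g(P(\w),M).
\end{align*}
As $\theta E\in\cO_0^{\hR}$, this shows that
$\theta E\cong P^{\hR}(\w)$. Taking $M=E$ and using \eqref{eqdef}, we
get $[E:L]=\dim\Hom_\g(E,\theta E)=1$. The exact functor $\theta$ kills
all other composition factors of $E$ by Lemma~\ref{lemtheta}. Hence
$P^{\hR}(\w)\cong\theta E\cong\theta L$. Since $\pi$ factors through
$E$, this isomorphism takes $D^{\hR}$ to $D$.

The module $(\theta L)/D$ lies in $\cO_0^{\hR}$. It therefore has no
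non-zero small submodule exactly when all its simple submodules are
indexed by $\bR$. So Theorem~\ref{main} follows from
Theorem~\ref{crit}.
\end{proof}

\section{Applications}\label{s4}

\subsection{The kernel and cokernel in Kostant's problem}\label{s4.1}

Let $Q$ be the largest submodule of $\theta L$ containing $L$ such that
$Q/L$ is small. Then $D\subset Q$, and $(\theta L)/Q$ has no non-zero
small submodule. Our lemmas give quick proofs of two further known
results. For (i) below see \cite[Proposition~5.1]{Ka}, and for the
isomorphism in (ii) see \cite[Section~7]{KMM} and
\cite[Subsection~3.4]{KoM}.

\begin{corollary}
\begin{enumerate}[(i)]
\item $\Ann_{U(\g)}L=\Ann_{U(\g)}D$.
\item There is a bimodule isomorphism $\cL(L,L)\cong\cL(\Delta,Q)$. It
identifies the cokernel of $U(\g)\to\cL(L,L)$ with $\cL(\Delta,Q/D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An element of $U(\g)$ which kills $L$ also kills $D$, by injectivity in
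Lemma~\ref{lemext}. As $L\subset D$, this proves (i).

Let $\psi\in\cL(D,\theta L)$. By Lemma~\ref{lemsmall}, both
$\cL(L,Q/L)$ and $\cL(D/L,(\theta L)/Q)$ are zero. Hence
$\psi(D)\subset Q$ if and only if $\psi(L)\subset L$. So
Lemma~\ref{lemext} gives $\cL(L,L)\cong\cL(D,Q)$, and by (F4) the image
of $U(\g)$ corresponds to $\cL(D,D)$. By (F3) and Lemma~\ref{lemD}(i),
composition with $\pi$ identifies $\cL(D,N)$ with $\cL(\Delta,N)$ for
every submodule $N\subset\theta L$. Finally, $\cL(\Delta,{}_-)$ is exact
on $\cO_0$ by (F3), as each $F_V\Delta$ is projective. Therefore
$\cL(\Delta,Q)/\cL(\Delta,D)\cong\cL(\Delta,Q/D)$.
\end{proof}

\subsection{Kostant's problem for Duflo involutions in other types}
\label{s4.2}

In \cite[Theorem~11]{Ma1} the criterion is stated for an arbitrary
semi-simple $\g$. Our argument covers this case too, if
Lemma~\ref{lemD}(ii) is quoted instead of proved.

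\begin{corollary}
Theorem~\ref{crit} holds for every complex semi-simple $\g$ and every
Duflo involution $\w$ in its Weyl group.
\end{corollary}

\begin{proof}
The facts (F1), (F3), (F4) and the first assertion of (F2) hold in every
type. The second assertion of (F2) entered only through
Lemma~\ref{lemtheta}, which served two purposes. The first was to show
that $\theta$ kills small modules. This follows in general from
\eqref{eqL} and the first assertion of (F2). The second was to show that
$D$ contains $L$ with small quotient. For a Duflo involution this is
established in the proof of \cite[Proposition~5.1]{Ka}. The rest of
Subsection~\ref{s3.1} applies unchanged.
\end{proof}

\end{document}
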